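\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\operatorname}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\gr}{\op{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Hermitian polygons with trivial monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1,\dots,A_s$ be Hermitian matrices with integer eigenvalues and sum zero, and let $z_1,\dots,z_s\in\C$ be distinct. We prove that the $A_i$ can be replaced by unitary conjugates, still with sum zero, so that every solution of
$$
y'=\sum_i\frac{A_i}{z-z_i}\,y
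$$
is rational. This strengthens the saturation theorem of Knutson and Tao: an explicit determinant turns such a tuple into a tensor invariant. When there is no reducible tuple and the tuples with rational solutions are nondegenerate, their number up to conjugation is at least the Euler characteristic of the polygon space. The proof is a Chern class computation. We end with two examples.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the lattice points of the saturated tensor cone of $GL_n$. Fix dominant weights $\lambda_1,\dots,\lambda_s\in\Z^n$. They belong to the cone if
\begin{align}\label{cone}
\left(V(N\lambda_1)\otimes\cdots\otimes V(N\lambda_s)\right)^{GL_n}\ne(0)
\end{align}
for some $N>0$. This happens exactly when there is a \emph{Hermitian polygon of type $\lambda$}, that is, a tuple $A=(A_1,\dots,A_s)$ of Hermitian matrices with spectra $\lambda_i$ and $\sum A_i=0$; see \cite{Kly} and the survey \cite{Kumar}. The extremal rays of such cones were described in \cite{BKiers}, and for embedded subgroups in \cite{Kiers}.

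Knutson and Tao \cite{KT} proved that one may take $N=1$ in (\ref{cone}). Other proofs appear in \cite{DW,Bel,KM,MPW}. Our aim is to locate this integrality in the Hermitian problem itself. We show that integer spectra force the existence of a Hermitian polygon of a special kind, from which an invariant with $N=1$ can be read off.

Kapovich and Millson \cite{KM} asked whether saturation holds for all simply-laced groups. A proof in type $D$ was recently given in \cite{OAI}. We do not settle type $E$. Our argument uses the linear space of maps between two local systems, and all results below concern $GL_n$.

\subsection{Hermitian Fuchsian systems}

Fix distinct points $z_1,\dots,z_s\in\C$. A Hermitian polygon $A$ defines a Fuchsian system
\begin{align}\label{fuchs}
\frac{dy}{dz}=\sum_{i=1}^s\frac{A_i}{z-z_i}\,y,
\end{align}
which is regular at $\infty$ because $\sum A_i=0$. Since the eigenvalues are integers, each local monodromy is unipotent. The solutions may involve logarithms, and they are all rational exactly when the monodromy is trivial. Our main result is the following.

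\begin{theorem}\label{main}
Suppose that a Hermitian polygon of type $\lambda$ exists, where $\lambda_1,\dots,\lambda_s\in\Z^n$. Then for every choice of distinct $z_1,\dots,z_s$ there is a Hermitian polygon of type $\lambda$ for which (\ref{fuchs}) has trivial monodromy.
\end{theorem}

No regularity or genericity is assumed, either of the spectra or of the points.

\subsection{The number of solutions}

Let $Z$ be the space of Hermitian polygons of type $\lambda$, and let $Y=Z/U(n)$ be the polygon space. The essential case of Theorem \ref{main} is the one in which
\begin{align}\label{irr}
Z\ne\emptyset,\text{ and no }A\in Z\text{ has a common invariant subspace other than }0\text{ and }\C^n.
\end{align}
Then $Y$ is a smooth projective variety. Let $S\subseteq Y$ be the set of classes with trivial monodromy. At $[A]\in S$, the derivative of the monodromy matrices $(M_1,\dots,M_s)$ vanishes along the $U(n)$-orbit, so it defines a real linear map $T_{[A]}Y\to\End(\C^n)^s$. Call $[A]$ \emph{nondegenerate} if this map is injective.

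\begin{theorem}\label{count}
Assume (\ref{irr}), and assume that every point of $S$ is nondegenerate. Then $S$ is finite, $|S|\ge\chi(Y)$, and $|S|\equiv\chi(Y)\pmod 2$.
\end{theorem}

\subsection{A determinantal invariant}

Let $X$ be the product of the partial flag varieties attached to the $\lambda_i$, and let $\mathcal L_\lambda$ be its Borel--Weil line bundle. In Section \ref{det} we write down an invariant section $\Theta_z$ of $\mathcal L_\lambda$. It is the determinant of an interpolation problem at $z_1,\dots,z_s$.

\begin{corollary}\label{theta}
If (\ref{cone}) holds for some $N>0$, then $\Theta_z\neq0$ for every choice of distinct $z_1,\dots,z_s$. In particular, (\ref{cone}) holds with $N=1$.
\end{corollary}

The last assertion is the theorem of \cite{KT}, which we do not use. On a type I ray of \cite{BKiers,Kiers} for the diagonal embedding of $SL_n$, the space of invariants is a line. There $\Theta_z$ is therefore a determinantal equation for the divisor $D(v)$.

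\subsection{Earlier work}

\emph{Scalar} Fuchsian equations with trivial monodromy are counted by Littlewood--Richardson coefficients; see \cite{MTV}. That correspondence starts from a nonzero coefficient and imposes no Hermitian condition. Boalch \cite{Boalch} related the monodromy of systems with skew-Hermitian residue to compact groups; in his setting the exponents are imaginary, while ours are integers and hence resonant.

Several ingredients of our proof come from elsewhere.
\begin{enumerate}[label=(\Roman*)]
\item The filtrations on the space of solutions are Levelt's. Their degree inequality is familiar from the work of Bolibruch \cite{AB} and Simpson \cite{Simpson}.
\item The complex of Section \ref{cx} is a form of parabolic cohomology; compare \cite{CBS}.
\item The expression of a diagonal as a Chern class is due to Ellingsrud--Str{\o}mme \cite{ES} and King--Walter \cite{KW}. Markman \cite{Markman} used a three-term complex for this purpose on symplectic moduli spaces.
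\end{enumerate}
The new step is to apply such a complex to two different families over the same manifold $Y$. One is the family of eigenflags. The other is the family of monodromy data of (\ref{fuchs}), which is transcendental and not holomorphic on $Y$. A Chern number forces the two families to meet.

\subsection{Layout of the paper}

Sections \ref{prelim} and \ref{mono} introduce the two families and show that both are stable. Section \ref{cx} constructs the complex that compares them. We compute its Chern number and prove Theorem \ref{main} in Section \ref{chern}. Corollary \ref{theta} is proved in Section \ref{det} and Theorem \ref{count} in Section \ref{counting}. Section \ref{examples} contains the examples.

\section{Preliminaries on polygon spaces}\label{prelim}

Throughout, $V=\C^n$ and the entries of all the $\lambda_i$ add up to zero. A \emph{flag of type $\lambda_i$} is a decreasing filtration $(\xi_i^k)_{k\in\Z}$ of $V$ such that $\dim\xi_i^k$ is the number of entries of $\lambda_i$ that are $\ge k$. Thus $X$ is the variety of tuples $\xi=(\xi_1,\dots,\xi_s)$ of such flags. For a subspace or quotient $U$ of $V$, with its induced filtrations, set
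$$
\deg_\xi U=\sum_i\sum_k k\,\dim\gr^k_{\xi_i}U.
$$
We have $\deg_\xi U+\deg_\xi(V/U)=0$ for every subspace $U$. The tuple $\xi$ is \emph{stable} if $\deg_\xi U<0$ whenever $0\ne U\subsetneq V$.

For $A\in Z$, put $V_{i,k}=\ker(A_i-k)$. The \emph{eigenflags} $\xi(A)$ are given by $\xi_i^k=\bigoplus_{l\ge k}V_{i,l}$. We use the following standard consequences of the Kempf--Ness theorem and of Kirwan's surjectivity theorem; see \cite{KN,Kirwan,Kly}.

\begin{proposition}\label{git}
Assume (\ref{irr}).
\begin{enumerate}[label=(\alph*)]
\item $Z$ is a compact manifold on which $PU(n)$ acts freely.
\item The map $A\mapsto\xi(A)$ identifies $Y$ with the quotient of the set of stable tuples by $PGL_n$. This quotient is a smooth projective variety of dimension $d=\dim X-n^2+1$.
\item If $\mathfrak p_i\subseteq\End V$ is the stabilizer of $\xi_i$, then for stable $\xi$ there is an exact sequence
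$$
0\to\C\to\End V\to\bigoplus_i\End V/\mathfrak p_i\to T_{[\xi]}Y\to0.
$$
\item $Y$ has no rational cohomology in odd degrees. In particular, $\chi(Y)>0$.
\end{enumerate}
\end{proposition}

Here the action in (a) is free by Schur's lemma, so $0$ is a regular value of the moment map and every semistable tuple is stable. Part (d) holds because $H^*(Y;\Q)$ is a quotient of the equivariant cohomology of $X$.

Set $K=SU(n)$. It acts on $Z$ with finite stabilizers, so
$$
H^*_{K\times K}(Z\times Z;\Q)=H^*(Y\times Y;\Q).
$$
We regard the Chern classes of equivariant bundles on $Z\times Z$ as elements of this ring. They satisfy the Whitney formula and vanish above the rank.

\section{Monodromy data of a Hermitian polygon}\label{mono}

\subsection{Levelt flags}

Let $A\in Z$ and put $t=z-z_i$. Near $z_i$, the system (\ref{fuchs}) has a fundamental solution
\begin{align}\label{levelt}
P(t)\,t^{A_i}\,t^{R},\qquad R=\sum_{m>0}R_m,\qquad [A_i,R_m]=mR_m,
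\end{align}
where $P=1+\sum_{m>0}P_mt^m$ is holomorphic (see \cite{AB}). The coefficients are found recursively, since the equation expresses $(m-\op{ad}A_i)P_m+R_m$ in terms of earlier ones. We normalize by taking $P_m$ orthogonal to $\ker(m-\op{ad}A_i)$. As the spectrum of $A_i$ is fixed, $P$ and $R$ then depend smoothly and $U(n)$-equivariantly on $A\in Z$.

Identify the space of solutions near $\infty$ with $V$ by evaluation at $\infty$. Fix a standard system of paths from $\infty$ to the $z_i$, so that the monodromy operators generate the monodromy group and satisfy
\begin{align}\label{product}
M_1M_2\cdots M_s=1.
\end{align}
Let $\eta_i^k\subseteq V$ consist of the solutions that are $O(|t|^{k-1/2})$ as $t\to0$ along the $i$th path. In the coordinates given by (\ref{levelt}), this subspace is $\bigoplus_{l\ge k}V_{i,l}$, and $M_i=\exp(2\pi\sqrt{-1}\,R)$. This gives the following lemma.

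\begin{lemma}\label{flags}
The tuple $\eta(A)=(\eta_1,\dots,\eta_s)$ lies in $X$. Both $\eta(A)$ and the $M_i$ depend smoothly and equivariantly on $A$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $(M_i-1)\eta_i^k\subseteq\eta_i^{k+1}$;
\item the map $y\mapsto\lim_{t\to0}t^{-k}y$ is an equivariant isomorphism $\gr^k_{\eta_i}V\simeq V_{i,k}$ of bundles over $Z$.
\end{enumerate}
\end{lemma}

\subsection{Stability}

\begin{lemma}\label{stable}
Assume (\ref{irr}) and let $A\in Z$. If $0\ne U\subsetneq V$ is invariant under all the $M_i$, then $\deg_{\eta(A)}U<0$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_p$ be a basis of $U$, viewed as solutions, and set $w(z)=u_1(z)\wedge\cdots\wedge u_p(z)$. Each $M_i$ is unipotent, so it acts trivially on $\Lambda^pU$. Hence $w$ is single-valued. It is holomorphic and nowhere zero on $\PP^1\setminus\{z_1,\dots,z_s\}$.

Fix $i$. Changing $w$ only by a scalar, choose the basis so that $u_a\in\eta_i^{k_a}$ and the classes of the $u_a$ form a basis of $\gr_{\eta_i}U$. By Lemma \ref{flags}(b), the limits of the $t^{-k_a}u_a$ are linearly independent. So $w$ is meromorphic at $z_i$ of order exactly $e_i=\sum_ak_a$, and $\sum_ie_i=\deg_\eta U$.

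It follows that $w\prod_i(z-z_i)^{-e_i}$ is a nonzero polynomial with values in $\Lambda^pV$. Its behavior at $\infty$ shows that its degree is $-\deg_\eta U$. Thus $\deg_\eta U\le0$.

If equality holds, this polynomial is constant, so the $u_a(z)$ span a subspace $U_0$ independent of $z$. Then $u_a'(z)\in U_0$, and $\sum_iA_i/(z-z_i)$ preserves $U_0$. Its residues $A_i$ preserve $U_0$ too, contrary to (\ref{irr}).
\end{proof}

\section{A complex on the square of the polygon space}\label{cx}

Assume (\ref{irr}) in this section. For $(A,A')\in Z\times Z$, write $V$ and $V'$ for the copies of $\C^n$ belonging to the two factors. On $V$ we take the eigenflags $\xi=\xi(A)$. On $V'$ we take the Levelt flags $\eta=\eta(A')$ and the monodromy $M_i$ of $A'$.

\subsection{Construction}

Set $E=\Hom(V,V')$ and
$$
E_i^{0}=\{\phi\in E:\phi\xi_i^k\subseteq\eta_i^k\ \text{for all }k\},\qquad
E_i^{+}=\{\phi\in E:\phi\xi_i^k\subseteq\eta_i^{k+1}\ \text{for all }k\}.
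$$
By Lemma \ref{flags}(a), $(M_i-1)E_i^0\subseteq E_i^+$. Define
$$
C_i=(E\oplus E_i^+)\big/\{(\phi,(M_i-1)\phi):\phi\in E_i^0\},
$$
and write $[\phi,\psi]$ for its elements. These spaces form a vector bundle on $Z\times Z$, and there is an exact sequence
\begin{align}\label{ext}
0\to E_i^+\to C_i\to E/E_i^0\to0.
\end{align}
Consider the maps
\begin{align}\label{complex}
E\xrightarrow{\ \partial^0\ }\bigoplus_iC_i\xrightarrow{\ \partial^1\ }E
\end{align}
given by
$$
\partial^0\phi=([\phi,0])_i,\qquad
\partial^1([\phi_i,\psi_i])_i=\sum_iM_1\cdots M_{i-1}\big((M_i-1)\phi_i-\psi_i\big).
$$
The second map is well-defined, and $\partial^1\partial^0\phi=(M_1\cdots M_s-1)\phi=0$ by (\ref{product}). So (\ref{complex}) is a complex of smooth $U(n)\times U(n)$-equivariant bundles. Denote its fibrewise cohomology by $H^0,H^1,H^2$.

\subsection{The outer cohomology groups}

\begin{proposition}\label{outer}
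If $H^0\ne0$ or $H^2\ne0$ at $(A,A')$, then $M_i=1$ for all $i$, and $\xi(A)$ and $\eta(A')$ are conjugate under $GL_n$. Conversely, at such a point $\dim H^0=\dim H^2=1$.
\end{proposition}

\begin{proof}
By definition, $H^0$ consists of the $\phi\in\bigcap_iE_i^0$ with $M_i\phi=\phi$ for all $i$. Let $\phi\ne0$ be such a map. Its image is invariant under the $M_i$. Since $\phi$ respects the filtrations and $\xi$ is stable,
$$
\deg_\eta(\op{im}\phi)\ge\deg_\xi(V/\ker\phi)\ge0.
$$
By Lemma \ref{stable}, $\phi$ is surjective, hence invertible. Therefore $M_i=1$, and $\phi\xi=\eta$ by comparing dimensions.

For $H^2$, identify $E^*$ with $\Hom(V',V)$ by the trace pairing. Suppose $\theta:V'\to V$ annihilates the image of $\partial^1$. Varying $\phi_i$ gives $\theta M_1\cdots M_{i-1}(M_i-1)=0$, so $\theta M_i=\theta$ for all $i$ by induction. Varying $\psi_i$ then shows that $\theta$ annihilates $E_i^+$, which means $\theta\eta_i^k\subseteq\xi_i^k$ for all $k$. Conversely, these conditions imply that $\theta$ annihilates the image of $\partial^1$.

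Let $\theta\ne0$. Its kernel is invariant under the $M_i$, so Lemma \ref{stable} gives
$$
\deg_\xi(\op{im}\theta)\ge\deg_\eta(V'/\ker\theta)\ge0.
$$
As $\xi$ is stable, $\theta$ is invertible, and we conclude as before.

Finally, if all $M_i=1$ and $\xi\simeq\eta$, then $H^0$ and $(H^2)^*$ are both isomorphic to $\bigcap_i\mathfrak p_i=\C$.
\end{proof}

\section{The Chern number}\label{chern}

We keep assumption (\ref{irr}) until Section \ref{proofmain}. Define equivariant bundles on $Z\times Z$ by
$$
F=\bigoplus_i\bigoplus_{k>l}\Hom(V_{i,k},V'_{i,l}),\qquad
F'=\bigoplus_i\bigoplus_{k<l}\Hom(V_{i,k},V'_{i,l}),
$$
where $V_{i,k}$ and $V'_{i,l}$ are the eigenspaces of $A_i$ and $A'_i$. Both have rank $\dim X$. By Lemma \ref{flags}(b), the classes of $\bigoplus_iE/E_i^0$ and $\bigoplus_iE_i^+$ in equivariant $K$-theory are $[F]$ and $[F']$. By (\ref{ext}), therefore,
\begin{align}\label{kclass}
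\kappa:=\sum_i[C_i]-2[E]=([F]-[E])+([F']-[E]).
\end{align}
This class has rank $2d-2$. Its right side no longer involves the monodromy.

\subsection{The class of the diagonal}

Let $\Delta\subseteq Y\times Y$ be the diagonal.

\begin{lemma}\label{diag}
We have $c_d([F]-[E])=[\Delta]$, and $c_j([F]-[E])=0$ for $j>d$.
\end{lemma}

\begin{proof}
Taking components gives a map $E\to F$. Its kernel consists of the maps that respect the eigenflags $\xi(A)$ and $\xi(A')$. The centers of the two copies of $K$ act trivially on the bundle of lines in $E$, so that bundle descends to $\pi:\PP(E)\to Y\times Y$. The bundle $F(1)$ descends as well, and $E\to F$ defines a section $\sigma$ of it.

A nonzero filtered map between stable tuples is an isomorphism, and it is unique up to a scalar. So $\pi$ maps the zero set $\widetilde\Delta$ of $\sigma$ bijectively onto $\Delta$. Consider the derivative of $\sigma$ at a point of $\widetilde\Delta$. Along the fibre of $\pi$ it is the inclusion $\End V/\C\to\bigoplus_i\End V/\mathfrak p_i$. On the normal space of $\Delta$ it induces, up to sign, the identification of $TY$ with the cokernel in Proposition \ref{git}(c). Thus $\sigma$ is transverse to zero, with the complex orientation, and $c_{\mathrm{top}}(F(1))=[\widetilde\Delta]$.

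Let $h=c_1(\mathcal O(1))$, a rational class on $\PP(E)$. Since $\pi_*h^{n^2-1+m}=c_m(-[E])$ and $\op{rk}F=n^2-1+d$, we have
$$
c_{d+j}([F]-[E])=\pi_*\big(h^j\,c_{\mathrm{top}}(F(1))\big)=\pi_*\big(h^j\,[\widetilde\Delta]\big)\qquad(j\ge0).
$$
Over a pair $(A,gAg^{-1})$ with $g\in K$, the line $\mathcal O(-1)$ on $\widetilde\Delta$ is spanned by $g$. This $g$ is determined up to an $n$th root of unity, so $g^{\otimes n}$ is an equivariant trivialization of $\mathcal O(-n)$ there. Hence $h$ restricts to zero on $\widetilde\Delta$, and the lemma follows.
\end{proof}

\begin{proposition}\label{number}
$\displaystyle\int_{Y\times Y}c_{2d}(\kappa)=(-1)^d\chi(Y)$.
\end{proposition}

\begin{proof}
Let $\tau$ exchange the two factors. The class $[F']-[E]$ is the dual of $\tau^*([F]-[E])$. By Lemma \ref{diag}, its Chern classes vanish above degree $d$, and its $d$th Chern class is $(-1)^d[\Delta]$. The Whitney formula applied to (\ref{kclass}) leaves a single term:
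$$
c_{2d}(\kappa)=(-1)^d[\Delta]^2.
$$
The self-intersection number of the diagonal is $\chi(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We use induction on $n$. Suppose first that some $A\in Z$ has a proper nonzero invariant subspace. The orthogonal complement is invariant too, so $A$ is a direct sum of two Hermitian polygons of smaller size, both with integer spectra. By induction each may be replaced by a polygon of the same type with trivial monodromy. Their direct sum is the required polygon.

Otherwise (\ref{irr}) holds; this includes the case $n=1$. Suppose that no polygon has trivial monodromy. By Proposition \ref{outer}, $H^0=H^2=0$ at every point of $Z\times Z$. Then $H^1$ is an equivariant vector bundle of class $\kappa$ and rank $2d-2$. If $d=0$, this is absurd. If $d>0$, it forces $c_{2d}(\kappa)=0$, contradicting Propositions \ref{number} and \ref{git}(d). \qed

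\section{The determinant and saturation}\label{det}

The Borel--Weil bundle on $X$ is
$$
\mathcal L_\lambda=\bigotimes_{i,k}\big(\det\gr^k_{\xi_i}V\big)^{-k},\qquad
H^0(X,\mathcal L_\lambda)=\bigotimes_iV(\lambda_i)^*.
$$
Choose an integer $m>0$ at least as large as the absolute values of all entries of the $\lambda_i$. Let $\mathcal R$ be the space of rational functions $f:\PP^1\dashrightarrow V$ that vanish at $\infty$, have poles of order at most $m$ at the $z_i$, and have no other poles. Write $f_{i,k}$ for the coefficient of $(z-z_i)^{-k}$ in the Laurent expansion of $f$ at $z_i$. For $\xi\in X$, consider
\begin{align}\label{interp}
\mathcal R\to\bigoplus_i\bigoplus_{-m<k\le m}V/\xi_i^k,\qquad f\mapsto(f_{i,k}\bmod\xi_i^k).
\end{align}
The source has dimension $nsm$. The piece $\gr^l_{\xi_i}V$ occurs $m-l$ times in the target. Since the entries of the $\lambda_i$ add up to zero, the target also has dimension $nsm$. The same count shows that the determinant $\Theta_z$ of (\ref{interp}) is a $GL_n$-invariant section of $\mathcal L_\lambda$.

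\begin{proof}[Proof of Corollary \ref{theta}]
By hypothesis a Hermitian polygon of type $\lambda$ exists. By Theorem \ref{main} we may choose one, $A$, with trivial monodromy. Let $\Psi(z)$ be the rational fundamental solution with $\Psi(\infty)=1$. We claim that $\Theta_z(\eta(A))\ne0$.

At $z_i$ the nilpotent matrix $R$ of (\ref{levelt}) is zero. Hence $\Psi=P(t)t^{A_i}g_i$ for a constant matrix $g_i$, and $g_i\eta_i^k=\bigoplus_{l\ge k}V_{i,l}$. Let $f$ lie in the kernel of (\ref{interp}) at $\eta(A)$. Then $f_{i,k}\in\eta_i^k$ for every $k\in\Z$, because $f_{i,k}=0$ for $k>m$ and $\eta_i^k=V$ for $k\le-m$. So $\Psi f$ is holomorphic at each $z_i$. It is holomorphic elsewhere and vanishes at $\infty$. Hence $f=0$.
\end{proof}

\section{Counting the solutions}\label{counting}

In this section we prove Theorem \ref{count}. Assume (\ref{irr}). If $d=0$, then $Y$ is a point and Theorem \ref{main} gives the result, so let $d>0$.

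\subsection{Descent of the complex}

\begin{lemma}\label{gcd}
The multiplicities $\dim V_{i,k}$ have greatest common divisor $1$.
\end{lemma}

\begin{proof}
Suppose $q>1$ divides all of them. Add positive constants $m_i$ to the $\lambda_i$ to obtain partitions $\mu_i$, and put $m=\sum m_i$. By Corollary \ref{theta}, the product of Schur functions $\prod s_{\mu_i}$ contains $s_{(m^n)}$. Passing to conjugate partitions, $\prod s_{\mu_i'}$ contains $s_{(n^m)}$.

All parts of these conjugates are divisible by $q$. By Corollary \ref{theta} for $GL_m$, after a twist by the determinant, $\prod s_{\mu_i'/q}$ contains $s_{((n/q)^m)}$. Conjugating back and subtracting the $m_i$, we obtain a Hermitian polygon of size $n/q$ with the original eigenvalues and with multiplicities divided by $q$. The direct sum of $q$ copies contradicts (\ref{irr}).
\end{proof}

By the lemma, some product $\mathcal N$ of powers of the $\det V_{i,k}$ is a line bundle on which scalars act with weight one. Tensor (\ref{complex}) by $\mathcal N\boxtimes\mathcal N^{-1}$. The result descends to a complex
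$$
\mathcal C^0\to\mathcal C^1\to\mathcal C^2
$$
of vector bundles on $B=Y\times Y$. The twist is trivial on $\Delta$ and is dualized by $\tau$. Hence the proofs of Lemma \ref{diag} and Proposition \ref{number} apply to it, and
\begin{align}\label{twisted}
\int_Bc_{2d}\big([\mathcal C^1]-[\mathcal C^0]-[\mathcal C^2]\big)=(-1)^d\chi(Y).
\end{align}

\subsection{Local structure at a solution}

For $[A']\in S$, the tuple $\eta(A')$ is stable by Lemma \ref{stable}, so it defines a point $[\eta(A')]\in Y$. By Proposition \ref{outer}, the outer cohomology is supported on
$$
\Sigma=\{([\eta(A')],[A']):[A']\in S\},
$$
a closed set in bijection with $S$. At $b\in\Sigma$ we have $\dim H^0=\dim H^2=1$, so $\dim H^1=2d$. Near $b$, the complex is therefore the direct sum of an acyclic complex $\mathcal A^0\to\mathcal A^0\oplus\mathcal A^2\to\mathcal A^2$ and a complex of trivial bundles
$$
\C\xrightarrow{\ a\ }\C^{2d}\xrightarrow{\ a'\ }\C,\qquad a(b)=0,\quad a'(b)=0.
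$$

\begin{lemma}\label{local}
If $[A']$ is nondegenerate, then $a$ is a local diffeomorphism from $B$ to $\C^{2d}$ at $b$.
\end{lemma}

\begin{proof}
Choose local sections of $Z\to Y$, and identify $V$ with $V'$ so that $\xi=\eta$ at $b$. The derivative of $a$ is the derivative of $\partial^0(1)$ modulo the image of $\partial^0$ at $b$. Write $\eta_i=g_i\xi_i$ with $g_i$ smooth and $g_i(b)=1$. Since $g_i\in E_i^0$, in $C_i$ we have
$$
[1,0]=[\,1-g_i,\ -(M_i-1)g_i\,].
$$
At $b$ we have $C_i=\End V/\mathfrak p_i\oplus E_i^+$, and the derivative of this element is $(-\dot g_i,-\dot M_i)$. By Proposition \ref{git}(c), the derivative of $a$ sends a tangent vector $(v,v')$ to
$$
\big(\dot\xi-\dot\eta,\ -(\dot M_i)_i\big)\in T_{[\xi]}Y\oplus\bigoplus_iE_i^+.
$$
Suppose this vanishes. Then $v'=0$ by nondegeneracy, so $\dot\eta=0$, and then $v=\dot\xi=0$. The derivative is thus injective. Both $B$ and $\C^{2d}$ have real dimension $4d$.
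\end{proof}

\subsection{Proof of Theorem \ref{count}}

By Lemma \ref{local}, $\Sigma$ is discrete, hence finite. Choose small disjoint balls $D_b$ around its points. Choose a Hermitian metric on $\mathcal C^1$ for which the local decompositions above are orthogonal.

Over $B\setminus\Sigma$ the middle cohomology is a bundle $\mathcal H$, and the metric gives $\mathcal C^1\simeq\mathcal H\oplus\mathcal C^0\oplus\mathcal C^2$. Over $D_b\setminus\{b\}$ this restricts to an isomorphism $\C^{2d}\simeq\mathcal H\oplus\C^2$ that takes $a$ to $(0,(1,0))$. Use it to glue $\mathcal H\oplus\C^2$ on $B\setminus\Sigma$ to $\C^{2d}$ on each $D_b$. We obtain a bundle $\mathcal E$ of rank $2d$ on $B$. The sections $(0,(1,0))$ and $a$ glue to a section of $\mathcal E$ that vanishes transversally, exactly on $\Sigma$. Therefore
$$
\int_Bc_{2d}(\mathcal E)=\sum_{b\in\Sigma}\pm1.
$$

It remains to identify the class of $\mathcal E$. We claim that
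$$
\mathcal C^1\oplus\C^2\simeq\mathcal E\oplus\mathcal C^0\oplus\mathcal C^2.
$$
The metric splitting gives such an isomorphism on $B\setminus\Sigma$. The local decomposition gives another on $D_b$, where both sides equal $\C^{2d}\oplus\C^2\oplus\mathcal A^0\oplus\mathcal A^2$. On $D_b\setminus\{b\}$ the two differ by exchanging the summand $\C^2$ of $\mathcal E$ with the summand $\C^2$ of $\mathcal C^0\oplus\mathcal C^2$. This exchange can be joined to the identity in $GL_4(\C)$, so the isomorphisms can be patched along a collar. This proves the claim.

By (\ref{twisted}), $\sum_{b\in\Sigma}\pm1=(-1)^d\chi(Y)$. Both the inequality and the congruence follow. \qed

\section{Examples}\label{examples}

Take $n=2$ and $\lambda_i=(1,-1)$ for all $i$. Traceless Hermitian $2\times2$ matrices form a Euclidean space $\mathbb R^3$, so $Y$ is the space of equilateral $s$-gons in $\mathbb R^3$ up to rotation. For odd $s$, no sum of $s$ signs is zero, and (\ref{irr}) holds once $s\ge3$.

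\subsection{The triangle}

Here $Y$ is a point, so Theorem \ref{main} says that the equilateral triangle has trivial monodromy for all $z_1,z_2,z_3$. Let $\omega$ be a primitive cube root of unity, and take
$$
z_j=\omega^j,\qquad A_j=\begin{pmatrix}0&\omega^j\\ \omega^{-j}&0\end{pmatrix}.
$$
The system and a rational fundamental solution are
$$
y'=\frac{3}{z^3-1}\begin{pmatrix}0&1\\ z&0\end{pmatrix}y,\qquad
\frac1{z^3-1}\begin{pmatrix}z^3+2&3z\\ -3z^2&-2z^3-1\end{pmatrix}.
$$

\subsection{The pentagon}

Now $Y=(\PP^1)^5/\!/PGL_2$ is the del Pezzo surface of degree $5$, and $\chi(Y)=7$. By Theorem \ref{main}, any five distinct points of $\C$ admit an equilateral pentagon whose system has only rational solutions. By Theorem \ref{count}, if these pentagons are all nondegenerate, then their number up to rotation is odd and at least seven.

\end{document}
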